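\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\FF}{\mathbb F_3}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The SQ-universality of groups with a free normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every group with a non-abelian free normal subgroup is SQ-universal. This extends the SQ-universality of relatively and acylindrically hyperbolic groups to a class defined without any geometry. The word ``normal'' cannot be replaced by ``subnormal'', and ``free'' cannot be replaced by ``locally free'' or ``relatively hyperbolic''.
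\end{abstract}

\section{Introduction}

A group $G$ is {\it SQ-universal} if each countable group is isomorphic to a subgroup of some quotient of $G$. The subject goes back to Higman, Neumann and Neumann \cite{HNN}, who established this property for the free group $F_2$ of rank $2$. Many later examples come from negative curvature. Non-elementary hyperbolic groups were treated by Olshanskii \cite{Ols} and Delzant \cite{Del}. Arzhantseva, Minasyan and Osin \cite[Theorem 1.1]{AMO} showed that if $G$ is non-elementary and hyperbolic relative to proper subgroups $H_\lambda$, then any finitely generated group occurs as an additional peripheral subgroup of a quotient of $G$. Dahmani, Guirardel and Osin \cite[Theorem 8.1]{DGO} extended SQ-universality to all acylindrically hyperbolic groups, and their methods were applied to some big mapping class groups in \cite{HQR}.

All of these groups contain non-abelian free normal subgroups \cite{DGO,HQR}. Our aim is to show that this algebraic feature alone is sufficient. No assumption is made on the cardinality of the group or on the way it acts on the normal subgroup.

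\begin{thm}\label{SQ}
Suppose that a group $G$ has a normal subgroup $U\cong F_2\ast B$, where $B$ is an arbitrary group. Then for every countable group $R$ there is an epimorphism $\psi\colon G\to Q$ such that:
\begin{enumerate}
\item $R$ embeds into $\psi(U)$;
\item $\ker(\psi)\le U$. In particular, $\psi$ is injective on every subgroup of $G$ that meets $U$ trivially.
\end{enumerate}
\end{thm}

\begin{cor}\label{free}
Every group with a non-abelian free normal subgroup is SQ-universal.
\end{cor}

For a relatively hyperbolic group as above, the Dehn filling theorem of \cite{DGO} provides a non-abelian free normal subgroup meeting each $H_\lambda$ trivially. So we recover its SQ-universality, through quotients in which all $H_\lambda$ embed. Unlike \cite{AMO}, we make no claim about the geometry of $Q$, as $G$ itself need not be acylindrically hyperbolic.

Theorem \ref{SQ} is deduced from a statement about characteristic subgroups.

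\begin{thm}\label{char}
There is a subgroup $P\le F_2$, free of infinite rank, with the following property. For every group $B$ and every $P_0\lhd P$, the group $F_2\ast B$ has a characteristic subgroup $N$ such that $N\cap P=P_0$.
\end{thm}

In particular, every countable group embeds into a characteristic quotient of any non-abelian free group. In finite rank this was proved, even with simple quotients, by Coulon and Fournier-Facio \cite{CF}. They use the acylindrical hyperbolicity of the automorphism group \cite{GH}, which fails in infinite rank. It is the infinite rank case that gives Corollary \ref{free} its scope. Here the obvious characteristic subgroups are the verbal ones, and a quotient by a non-trivial verbal subgroup cannot even contain $F_2$. The existence of other characteristic subgroups is a theorem of Bryant \cite{Bry}.

We give three applications. The first places no restriction on edge groups.

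\begin{cor}\label{tree}
Let a group $G$ act on a tree without inversions and without an invariant line. If some homomorphism of $G$ with non-trivial kernel is injective on every vertex stabilizer, then $G$ is SQ-universal.
\end{cor}

\begin{cor}\label{prod}
Suppose that $G$ has a normal subgroup $A\ast B$, where $A$ and $B$ have quotients that satisfy non-trivial laws and have at least $3$ and at least $2$ elements respectively. Then $G$ is SQ-universal.
\end{cor}

\begin{cor}\label{stable}
The stable automorphism group $\bigcup_k\Aut(F_k)$ is SQ-universal.
\end{cor}

The last group has no acylindrically hyperbolic quotients, since each of its finitely generated subgroups commutes with a conjugate of itself.

In view of \cite{AMO} and Corollaries \ref{free} and \ref{prod}, one might expect that any group with a non-elementary relatively hyperbolic normal subgroup is SQ-universal. This is false already for free products.

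\begin{thm}\label{example}
There is a countable group $G$ with exactly three normal subgroups $\{1\}<K<G$, where $K$ is locally free and is a free product of two infinite groups.
\end{thm}

Such a group is not SQ-universal, because its quotients contain only countably many finitely generated subgroups. Moreover, if $K=A\ast B$, then the kernel of $K\to A\times B$ is a non-abelian free subnormal subgroup of $G$. Thus Corollary \ref{free} fails for locally free normal subgroups and for free subnormal subgroups of defect two.

Let us outline the proof of Theorem \ref{char}. Let $x,y$ be a basis of $F_2$. All that we use about an automorphism of $F_2\ast B$ is that it sends $x,y$ to a pair that is linearly independent in homology modulo $3$. We construct a quotient of $F_2\ast B$ that has the same first homology modulo $3$ and contains $P/P_0$. In this quotient each independent pair $a,b$ satisfies one of the relations $a^n=1$, $b^n=1$, $(ab)^n=1$, unless it comes from a standard generating pair of a triangle group. The subgroup $P$ is chosen so that substituting $a,b$ for $x,y$ kills $P$ in the first case and kills $P_0$ in the second.

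The quotient is built by the iterated small cancellation method of Delzant and Gromov \cite{DG}, as developed by Coulon \cite{C14,C16}. Our control of overlaps and translation lengths is adapted from these papers. We impose power relations only on homologically non-trivial elements, which allows $P/P_0$ to have arbitrary torsion. Related ideas appear in the partially periodic groups of Goffer and Greenfeld \cite{GG} and in Ivanov's word with only two values \cite{Iva}.

\section{Groups acting on hyperbolic spaces}

We follow the conventions of \cite{C14}. Spaces are length spaces, actions are isometric, and $\delta$-hyperbolicity ($\delta>0$) refers to the four point inequality for the Gromov product $\langle p,q\rangle_z$. A {\it segment} is a path whose length exceeds the distance between its endpoints by at most $\delta$. We write $Y^{+r}$ for the $r$-neighborhood of $Y$, and $\lambda X$ for the space $X$ with its metric multiplied by $\lambda$.

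A non-empty subset $Y$ is {\it strongly quasi-convex} if $d(z,Y)\le\langle p,q\rangle_z+2\delta$ for all $p,q\in Y$, $z\in X$, and the induced length metric of $Y$ exceeds $d$ by at most $8\delta$. For an isometry $g$ we put $\|g\|=\lim d(z,g^kz)/k$. If $\|g\|>0$, then $g$ is {\it loxodromic}, and it fixes exactly two points $g^\pm\in\partial X$. Finally, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

There is an absolute constant $c\ge10$ such that the following standard facts hold for isometries of any $\delta$-hyperbolic space.

\begin{itemize}
\item[(H1)] If $g$ moves the endpoints of a segment by at most $r$, then it moves all its points by at most $r+c\delta$.
\item[(H2)] Let $g,h$ move the endpoints of a segment by at most $r$, and let $z$ be a point of the segment at distance at least $c(r+\delta)$ from both endpoints. Then $d(z,gz)\le\|g\|+c\delta$ and $d(z,[g,h]z)\le c\delta$.
\item[(H3)] For every $g$ and $m$ there is a point $z$ with $d(z,g^jz)\le j\|g\|+c\delta$ for $j=1,\dots,m$.
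\item[(H4)] If $\|g\|=\|h\|=\|gh\|=0$, then some point is moved by at most $c\delta$ by both $g$ and $h$.
\item[(H5)] A loxodromic isometry $g$ has a {\it cylinder} $Y_g$. This is a strongly quasi-convex set with limit set $\{g^\pm\}$, canonically determined by this pair. It is covered by the $\langle g\rangle$-translates of finitely many sets of diameter at most $c\delta$. Any isometry $h$ fixing $g^+$ and $g^-$ moves each point of $Y_g$ by at most $\|h\|+c\delta$.
\item[(H6)] If a loxodromic isometry $g$ preserves a strongly quasi-convex set $Y$, then $d(z,Y)\le d(z,gz)+c\delta+c\delta^2/\|g\|$ for all $z$.
\end{itemize}

We refer to \cite{CDP} and \cite[Section 2]{C14} for this material, and to \cite{BF} for (H4), which is the coarse form of Serre's lemma. In (H3) one takes a quasi-center of an orbit, a point close to the fixed point at infinity, or a point of the cylinder, according as $g$ is elliptic, parabolic or loxodromic.

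For (H6), recall that $g$ moves the midpoint $z'$ of a segment from $z$ to $gz$ by at most $\|g\|+O(\delta)$. Put $m=\lceil10\delta/\|g\|\rceil$. Projecting $z'$ and $g^mz'$ to $Y$ gives
$$2d(z',Y)+m\|g\|-O(\delta)\le d(z',g^mz')\le m\|g\|+m\,O(\delta),$$
and (H6) follows.

\begin{defn}
An action of a group $G$ on $X$ is {\it $(r,s)$-cyclic} if the following holds. Whenever all elements of a subset $S\subseteq G$ move two points $p,q$ with $d(p,q)\ge s$ by at most $r$, the subgroup $\langle S\rangle$ is trivial or generated by one loxodromic element.
\end{defn}

\begin{lem}\label{cyclic}
Let $G$ have a $(3c\delta,s)$-cyclic action on a $\delta$-hyperbolic space.
\begin{enumerate}
\item For every loxodromic $g\in G$, the subgroup $E^+(g)\le G$ of elements fixing $g^+$ and $g^-$ is infinite cyclic.
\item The action is $(r,\,s+6c(r+\delta))$-cyclic for every $r\ge0$.
\end{enumerate}
\end{lem}

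\begin{proof}
1. An element of finite order in $E^+(g)$ moves all points of the unbounded set $Y_g$ by at most $c\delta$, so it is trivial. Fix $z\in Y_g$ and let $S=\{h\in E^+(g): d(z,hz)\le c\delta\}$. By (H5), $S$ moves all points of $Y_g$ by at most $2c\delta$. Hence $S$ consists of powers of one loxodromic element. Since translation lengths are bounded on $S$, it is finite. The covering property in (H5) now shows that $\langle g\rangle$ has finite index in $E^+(g)$. A torsion-free virtually cyclic group is cyclic.

2. Let $S$ move $p,q$ by at most $r$, where $d(p,q)\ge s+6c(r+\delta)$. On a segment from $p$ to $q$ choose points $p',q'$ at distance $c(3r+\delta)$ from $p$ and $q$ respectively. Then $d(p',q')\ge s$. By (H2), an element $g\in S$ with $\|g\|=0$ moves $p',q'$ by at most $c\delta$, so it is trivial.

Let $g,h\in S$ and suppose that $k=[g,h]\ne1$. Then $g,h$ are loxodromic. By (H2), the elements $k$, $k^g=[g,h^g]$ and $k^h=[g^h,h]$ move $p',q'$ by at most $c\delta$, so they are powers of one loxodromic element. Hence $g$ and $h$ preserve the pair $\{k^\pm\}$. Being loxodromic, they lie in the cyclic group $E^+(k)$, which contradicts $k\ne 1$. Thus the elements of $S$ commute, and $S\subseteq E^+(g)$ for any non-trivial $g\in S$.
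\end{proof}

\section{Small cancellation quotients}

Let $G$ act on a $\delta'$-hyperbolic space $(X,d)$. Let $\Y$ be a $G$-invariant family of strongly quasi-convex subsets, equipped with subgroups $H_Y\lhd\Stab(Y)$ such that $H_{gY}=gH_Yg^{-1}$. Put $K=\langle H_Y: Y\in\Y\rangle$ and $\bar G=G/K$.

The {\it cone-off} $(\dot X,\dot d)$ of radius $\rho$ is obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ over each $Y\in\Y$; see \cite[Sections 4, 5]{C14}. Each cone is a union of paths of length $\rho$ joining its {\it apex} to the points of $Y$. The action of $G$ extends to $\dot X$, the apex over $Y$ has stabilizer $\Stab(Y)$, and distinct apices are at least $2\rho$ apart. For $p,q\in X$ we have $\dot d(p,q)\le d(p,q)$ and
\begin{equation}\label{sinh}
d(p,q)\le\pi\sinh\big(\dot d(p,q)/2\big)\quad\mbox{if }\ \dot d(p,q)<2\rho.
\end{equation}
Let $\bar X=\dot X/K$, with the quotient metric $\bar d$. Images in $\bar G$ and $\bar X$ are denoted by bars, and images of apices are again called apices.

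We use the small cancellation theorem of Delzant and Gromov in the form proved by Coulon \cite[Sections 3 and 6]{C14}. For statements with no properness or cocompactness assumptions, see also \cite[Theorem A.3]{CS} and \cite[Lemma 6.3]{LS}.

\begin{thm}\label{SC}
There are constants $\delta,\rho_0>0$ such that for each $\rho\ge\rho_0$ there is $\eta>0$ with the following property. Suppose that $\delta'\le\eta$, that ${\rm diam}(Y_1^{+5\delta'}\cap Y_2^{+5\delta'})\le\eta$ for all distinct $Y_1,Y_2\in\Y$, and that $\|h\|\ge10\pi\sinh\rho$ for all $Y\in\Y$ and $h\in H_Y\setminus\{1\}$. Then:
\begin{enumerate}
\item $\bar X$ is a $\delta$-hyperbolic length space;
\item if $p\in\dot X$ is at distance at least $\rho/10$ from every apex, then the projection maps the ball $B(p,\rho/20)$ isometrically onto $B(\bar p,\rho/20)$;
\item if $v$ is the apex over $Y$, then $G\to\bar G$ induces an isomorphism $\Stab(Y)/H_Y\to\Stab(\bar v)$.
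\end{enumerate}
\end{thm}

Under these hypotheses {\it $K$ acts freely on $X$}. Indeed, by the second assertion an element $k\in K$ fixing a point of $X$ fixes the ball of radius $\rho/20$ around it, and hence fixes all of $X$. By the third assertion $k\in H_Y$ for any $Y\in\Y$, and $\|k\|=0$ forces $k=1$.

From now on $\delta$ is the constant from Theorem \ref{SC}. We may assume that $\delta\ge10$, so that $CAT(-1)$ spaces are $\delta$-hyperbolic and their convex subsets are strongly quasi-convex. We fix
$$L=3c\delta,\qquad D=\pi\sinh(3L),\qquad C=2D/\delta,\qquad \rho=\max\{\rho_0,1000cD\},$$
and a corresponding constant $\eta\le\delta$.

\begin{defn}
The data $(G,X,\Y,\{H_Y\})$ are {\it admissible} if:
\begin{itemize}
\item[(A1)] the hypotheses of Theorem \ref{SC} hold;
\item[(A2)] the action on $X$ is $(D,\rho)$-cyclic;
\item[(A3)] stabilizers of distinct members of $\Y$ intersect trivially, and if a non-trivial element of $\Stab(Y)$ moves $z\in X$ by at most $D$, then $d(z,Y)\le\rho/4$.
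\end{itemize}
\end{defn}

The goal of this section is the following result. Translation lengths are measured in $X$ for elements of $G$ and in $\bar X$ for elements of $\bar G$.

\begin{prop}\label{step}
For admissible data the following hold.
\begin{enumerate}
\item If $\bar g\in\bar G$ fixes no apex and $\|\bar g\|\le\delta$, then $\bar g$ has a preimage $g$ with $\|g\|\le C\|\bar g\|$.
\item If $\bar a$, $\bar b$, $\bar a\bar b$ have finite order and none of them fixes an apex, then $\bar a,\bar b$ have preimages $a,b$ with $\|a\|=\|b\|=\|ab\|=0$.
\item The action of $\bar G$ on $\bar X$ is $(L,4\rho)$-cyclic.
\end{enumerate}
\end{prop}

We assume admissibility until the end of the section. Call a point of $\dot X$ or $\bar X$ {\it thick} if it is at distance at least $\rho/2$ from all apices. Three observations will be used repeatedly.

\begin{itemize}
\item[(O1)] If an element of $G$ or $\bar G$ moves a point $p$ by at most $2L$, then it fixes any apex at distance less than $\rho-2L$ from $p$. This holds because apices are $2\rho$-separated.
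\item[(O2)] A point $p\in\dot X$ at distance at least $\rho-2L$ from all apices is thick and lies within $2L$ of a point $p'\in X$. If $g$ moves $p$ by at most $2L$, then $d(p',gp')\le D$ by \eqref{sinh}.
\item[(O3)] If $p$ is thick and $\dot d(p,gp)\le4L$, then $\dot d(p,gp)=\bar d(\bar p,\bar g\bar p)$ by Theorem \ref{SC}. Consequently, an element of $\bar G$ moving $\bar p$ by at most $2L$ has a preimage moving $p$ by the same amount.
\end{itemize}

\begin{lem}\label{path}
Let $\gamma$ be a path of thick points in $\bar X$ from $\bar p$ to $\bar q$, and let $p$ be a preimage of $\bar p$. Then $\bar q$ has a preimage $q$ with the following property. If $g\in G$ moves $p$ by at most $2L$ and $\bar g$ moves all points of $\gamma$ by at most $2L$, then $\dot d(q,gq)=\bar d(\bar q,\bar g\bar q)$.
\end{lem}

\begin{proof}
Choose points $\bar p=\bar p_0,\dots,\bar p_m=\bar q$ on $\gamma$ with consecutive distances less than $L$. Lift them one by one to points $p=p_0,\dots,p_m=q$ with the same property. If $g$ moves $p_i$ by at most $2L$, it moves $p_{i+1}$ by at most $4L$, and hence by exactly $\bar d(\bar p_{i+1},\bar g\bar p_{i+1})\le2L$ by (O3).
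\end{proof}

\begin{lem}\label{short}
Suppose that $g\in G$ moves a point $p\in\dot X$ by at most $L$, that $\bar g$ fixes no apex, and that $\|\bar g\|\le\delta$. Then $\|g\|\le C\|\bar g\|$.
\end{lem}

\begin{proof}
Let $m\ge1$ be an integer with $m\|\bar g\|\le\delta$. By (H3), some point $\bar q$ is moved by at most $L$ by $\bar g,\dots,\bar g^m$. By (H1), $\bar g$ moves all points of a segment from $\bar p$ to $\bar q$ by at most $2L$. By (O1), this segment stays at distance at least $\rho-2L$ from the apices. Lemma \ref{path} gives a preimage $q$ of $\bar q$ with $\dot d(q,gq)\le L$.

If $j<m$ and $\dot d(q,g^jq)\le L$, then $\dot d(q,g^{j+1}q)\le2L$, and (O3) improves this bound to $L$. Thus $g^m$ moves $q$ by at most $L$, and (O2) yields $m\|g\|\le D$. If $\|\bar g\|=0$, let $m\to\infty$. Otherwise take $m=\lfloor\delta/\|\bar g\|\rfloor\ge\delta/(2\|\bar g\|)$.
\end{proof}

\begin{lem}\label{apex}
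If $\bar g\ne1$ fixes an apex $\bar v$ and moves $\bar z$ by at most $L$, then $\bar d(\bar v,\bar z)<2\rho$.
\end{lem}

\begin{proof}
Assume the contrary. On a segment from $\bar v$ to $\bar z$, let $\bar q$ be the first point at distance $3\rho/2$ from $\bar v$, and let $\bar p$ be the last point before $\bar q$ at distance $\rho/2$ from $\bar v$. All points from $\bar p$ to $\bar q$ are thick, and $\bar g$ moves them by at most $2L$.

Choose preimages $p,v$ with $\dot d(p,v)<3\rho/4$, and a preimage $g$ of $\bar g$ moving $p$ by at most $2L$. By (O1), $g$ fixes $v$. Say $v$ is the apex over $Y$. As $g\ne1$, it fixes no other apex by (A3). By Lemma \ref{path}, $g$ moves some preimage $q$ of $\bar q$ by at most $2L$. Since $\dot d(q,v)\ge3\rho/2$, observations (O1) and (O2) give a point $q'\in X$ within $2L$ of $q$ such that $d(q',gq')\le D$. Then $d(q',Y)\le\rho/4$ by (A3). Hence $\dot d(q,v)\le2L+\rho/4+\rho<3\rho/2$, a contradiction.
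\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
1. By (H3), $\bar g$ moves some point by at most $L$. This point is thick by (O1). Lift $\bar g$ using (O3) and apply Lemma \ref{short}.

2. By (H4), $\bar a$ and $\bar b$ move some point $\bar p$ by at most $c\delta$, and $\bar p$ is thick by (O1). Fix a preimage $p$ of $\bar p$, and choose preimages $a,b$ moving $p$ by at most $c\delta$. Lemma \ref{short} applies to each of $a$, $b$, $ab$.

3. Let a non-empty set $\bar S\subseteq\bar G\setminus\{1\}$ move $\bar p,\bar q$ by at most $L$, where $\bar d(\bar p,\bar q)\ge4\rho$. By Lemma \ref{apex}, no element of $\bar S$ fixes an apex. By (H1) and (O1), a segment from $\bar p$ to $\bar q$ stays at distance at least $\rho-2L$ from the apices. Using (O3) and Lemma \ref{path}, we lift $\bar p,\bar q,\bar S$ to $p,q,S$ so that $S$ moves $p,q$ by at most $L$.

By (O2), $S$ moves two points $p',q'\in X$ by at most $D$ in the metric $d$, and $d(p',q')\ge4\rho-4L\ge\rho$. By (A2), $\langle S\rangle=\langle h\rangle$ for a loxodromic element $h$. So $\langle\bar S\rangle=\langle\bar h\rangle$. Any $g\in S$ has $\|g\|>0$, hence $\|\bar g\|>0$ by Lemma \ref{short}. Therefore $\bar h$ is loxodromic.
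\end{proof}

\section{Partially periodic quotients of a free product}

Consider the triangle group
$$\Delta=\langle x,y\mid x^9=y^9=(xy)^9=1\rangle,$$
realized as a cocompact Fuchsian group. Let $\Delta^*$ be its normalizer in the full isometry group of $\HH$. It is classical that $\Delta^*$ is discrete and that every automorphism of $\Delta$ is conjugation by an element of $\Delta^*$. (Automorphisms are induced by homeomorphisms of $\HH$ \cite{Mac}, and a hyperbolic triangle is determined by its angles.) Let $M_x,M_y,M_{xy}$ be the normal closures of $x^3,y^3,(xy)^3$ in $\Delta$, and put
$$M=[[M_x,M_y],M_{xy}].$$

Given an elementary abelian $3$-group $A$, possibly trivial or uncountable, we set $G_0=\Delta\ast A$ and $V=H_1(G_0;\FF)=\FF^2\oplus A$. All quotients of $G_0$ considered below will be taken by subgroups of $\ker(G_0\to V)$, so they map naturally onto $V$. We call an element of such a quotient {\it visible} if its image in $V$ is non-zero.

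\begin{prop}\label{main}
There exist a positive integer $n\equiv3\pmod{18}$, a free subgroup $\Gamma\le M$ of rank $2$, and a normal subgroup $\Gamma_1$ of finite index in $\Gamma$ with the following property. For every $A$ and every $H\lhd\Gamma$ with $H\le\Gamma_1$, there is a quotient $G_\infty$ of $G_0$, through which $G_0\to V$ factors, such that:
\begin{enumerate}
\item the kernel of $\Gamma\to G_\infty$ is $H$;
\item if $a,b\in G_\infty$ have linearly independent images in $V$ and $a^n,b^n,(ab)^n$ are all non-trivial, then $x\mapsto a$, $y\mapsto b$ defines a homomorphism $\Delta\to G_\infty$ whose kernel contains $H$.
\end{enumerate}
\end{prop}

The proof requires three lemmas.

\begin{lem}\label{rigid}
Let $a,b\in\Delta$ be linearly independent in $H_1(\Delta;\FF)$, and let $a,b,ab$ have finite order. Then $a=\sigma x\sigma^{-1}$ and $b=\sigma y\sigma^{-1}$ for some $\sigma\in\Delta^*$.
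\end{lem}

\begin{proof}
Finite subgroups of $\Delta$ are cyclic of order dividing $9$. So $x\mapsto a$, $y\mapsto b$ defines an endomorphism of $\Delta$. Its image $\Lambda$ is non-cyclic and has Serre's property FA \cite{Ser}. Finitely generated subgroups of infinite index in $\Delta$ are free products of cyclic groups, so $\Lambda$ has finite index.

As $\Lambda$ has finite abelianization, the orbifold $\HH/\Lambda$ is a sphere with $k$ cone points, each of order $3$ or $9$. Then $k-1=\dim H_1(\Lambda;\FF)\le2$, so the area of $\HH/\Lambda$ is at most that of $\HH/\Delta$. Hence $\Lambda=\Delta$. Since $\Delta$ is Hopfian, our endomorphism is an automorphism.
\end{proof}

\begin{lem}\label{schottky}
The group $M$ contains a convex cocompact free subgroup $\Gamma$ of rank $2$ with the following property. If $Y_0\subset\HH$ is the convex hull of its limit set, then for each $r$ the sets $Y_0^{+r}\cap(\sigma Y_0)^{+r}$, $\sigma\in\Delta^*\setminus\Gamma$, have uniformly bounded diameter.
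\end{lem}

\begin{proof}
A non-trivial normal subgroup of $\Delta$ has limit set $\partial\HH$ and hence trivial centralizer. Therefore $M\ne\{1\}$. A finite subgroup of $\Delta^*$ normalized by $M$ fixes $\partial\HH$ pointwise, so it is trivial. By \cite[Lemmas 3.3 and 3.8]{AMO}, $M$ contains a loxodromic element generating a maximal elementary subgroup of the hyperbolic group $\Delta^*$.

We now use a theorem of Maher and Sisto \cite[Theorem 5]{MS}. Let a countable group without non-trivial finite normal subgroups act acylindrically on a separable geodesic hyperbolic space. Take a finitely supported symmetric probability measure whose support generates a non-elementary subgroup containing a loxodromic element as above. Then, with probability tending to $1$, two independent random walks freely generate a quasi-isometrically embedded, geometrically separated subgroup. For the action of $\Delta^*$ on $\HH$, geometric separation is exactly the required bound. It remains to choose such a measure supported in $M$.
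\end{proof}

In particular, $\Gamma$ is the stabilizer of $Y_0$ in $\Delta^*$, and $\Gamma\cap\sigma\Gamma\sigma^{-1}=\{1\}$ for $\sigma\in\Delta^*\setminus\Gamma$.

Let $T$ be the Bass--Serre tree of $\Delta\ast A$, with edges of length $1$. Replace each vertex $g\Delta$ equivariantly by a copy of $\HH$, attaching the adjacent edges along a free orbit. We obtain a $CAT(-1)$ space $X_0$ with an action of $G_0$. We identify $\HH$ with the plane stabilized by $\Delta$.

\begin{lem}\label{base}
There are $\e_0,s_0>0$, independent of $A$, such that the action of $G_0$ on $X_0$ is $(L,s_0)$-cyclic and $\|g\|\ge\e_0$ for all $g\in G_0$ of infinite order.
\end{lem}

\begin{proof}
An element of infinite order is either conjugate into the cocompact group $\Delta$ or loxodromic on $T$. This gives $\e_0$.

The action of $\Delta$ on $\HH$ is $(L,s)$-cyclic for some $s>2L$. Indeed, up to conjugacy there are only finitely many subsets $S\subset\Delta$ that move some point by at most $L$. For each of them the set of such points is either bounded or accumulates at a point of $\partial\HH$ fixed by $S$. In the latter case $\langle S\rangle$ is trivial or generated by a loxodromic element.

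Now let $S\subseteq G_0$ move $p,q\in X_0$ by at most $L$. By convexity it moves all points of the geodesic $[p,q]$ by at most $L$. Suppose that $[p,q]$ meets a plane $\Pi$ in an arc of length at least $s$. If $g\Pi\ne\Pi$ for some $g\in S$, then all paths from $\Pi$ to $g\Pi$ pass through one point of $\Pi$, and the arc lies within $L$ of this point. This contradicts $s>2L$. So $S$ stabilizes $\Pi$, and the previous paragraph applies.

Otherwise, if $d(p,q)$ is large enough in terms of $s$ and $L$, the image of $[p,q]$ in $T$ is a long arc, and each element of $S$ acts on its middle part as a translation by at most $L$. Then the elliptic elements of $S$ and all commutators of elements of $S$ fix an edge, so they are trivial. Hence $\langle S\rangle$ is trivial or acts faithfully by integer translations on a line in $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We construct successive quotients $G_0\to G_1\to G_2\to\cdots$. Take $\Gamma$ and $Y_0$ from Lemma \ref{schottky}.

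\smallskip
{\bf Step 1. The first quotient.} Let $\Y_0=\{g\sigma Y_0: g\in G_0,\ \sigma\in\Delta^*\}$. The stabilizer of $g\sigma Y_0$ in $G_0$ is $g\sigma\Gamma\sigma^{-1}g^{-1}$. It contains no visible elements, because $\Gamma\le M$ lies in the characteristic subgroup of $\Delta$ generated by cubes.

Stabilizers of distinct members of $\Y_0$ intersect trivially, and the intersections of the $5\delta$-neighborhoods of distinct members have diameter bounded independently of $A$. For two sets in one plane this follows from Lemma \ref{schottky}. For sets in different planes it holds because the planes are separated by a point and their stabilizers intersect trivially.

By Lemmas \ref{base} and \ref{cyclic}, for $\lambda_0>0$ the action on $\lambda_0X_0$ is $(D,\ \lambda_0s_0+6c(D+\lambda_0\delta))$-cyclic. By (H6), if a non-trivial element of $\Stab(Y)$, $Y\in\Y_0$, moves a point of $\lambda_0X_0$ by at most $D$, then this point lies within $D+c\lambda_0\delta+c\lambda_0\delta^2/\e_0$ of $Y$. So we can fix $\lambda_0$, independent of $A$, for which (A2), (A3) and the first two hypotheses of Theorem \ref{SC} hold in $\lambda_0X_0$, with $\delta'=\lambda_0\delta$.

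Only finitely many conjugacy classes of $\Gamma$ have translation length less than $10\pi\sinh\rho$ in $\lambda_0X_0$. By residual finiteness, some normal subgroup $\Gamma_1$ of finite index in $\Gamma$ avoids all the non-trivial ones. Given $H\lhd\Gamma$ with $H\le\Gamma_1$, put $H_{g\sigma Y_0}=g\sigma H\sigma^{-1}g^{-1}$. This is well defined because $\Gamma$ normalizes $H$, and the resulting data are admissible. Let $G_1=\bar G$ and $X_1=\bar X$.

The action of $G_1$ on the $\delta$-hyperbolic space $X_1$ is $(L,4\rho)$-cyclic by Proposition \ref{step}. Put $\e_1=\min\{\delta,\lambda_0\e_0/C\}$. A visible element of $G_1$ fixes no apex. If its translation length is less than $\e_1$, then by Proposition \ref{step} it has a preimage of translation length less than $\e_0$ in $X_0$, so it has finite order.

\smallskip
{\bf Step 2. The induction.} Fix $\lambda>0$ such that
$$\lambda\le1/8,\qquad 4\rho\lambda\le\eta,\qquad \e:=\lambda\delta/C\le\e_1,$$
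and then fix $n\equiv3\pmod{18}$ with $n\lambda\e\ge10\pi\sinh\rho$. These numbers do not depend on $A$ or $H$. We construct groups $G_k$ acting on $\delta$-hyperbolic spaces $X_k$, $k\ge1$, such that:
\begin{itemize}
\item[(I)] the action is $(L,4\rho)$-cyclic;
\item[(II)] every visible element $g\in G_k$ of infinite order satisfies $\|g\|\ge\e$.
\end{itemize}

Step 1 covers $k=1$. Given $G_k$ and $X_k$, let $\Y_k$ be the family of cylinders $Y_g$ of all visible $g\in G_k$ with $0<\|g\|\le\delta$. For such $g$ we have $E^+(g)=\langle u\rangle$ by Lemma \ref{cyclic}. An element interchanging $g^+$ and $g^-$ would conjugate $g$ to $g^{-1}$, which is impossible because the image of $g$ in $V$ has order $3$. Hence $\Stab(Y_g)=\langle u\rangle$. The element $u$ is visible, so $\|u\|\ge\e$. Put $H_{Y_g}=\langle u^n\rangle$. We check that these data are admissible in $\lambda X_k$.

Let $g,h$ be two elements as above. By (H5), in $X_k$ they move all points of $Y_g^{+5\delta}\cap Y_h^{+5\delta}$ by at most $11\delta+c\delta\le L$. If this set has diameter greater than $4\rho$, then $\langle g,h\rangle$ is cyclic by (I), and $Y_g=Y_h$. So (A1) follows from the choice of $\lambda$ and $n$.

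Condition (A2) follows from Lemma \ref{cyclic}, since
$$4\rho\lambda+6c(D+\lambda\delta)\le\rho/2+12cD\le\rho.$$
Every non-trivial element of $\Stab(Y_g)$ has cylinder $Y_g$, which gives the first part of (A3). For the second part, the bound provided by (H6) in $\lambda X_k$ is
$$D+c\lambda\delta+c\lambda\delta^2/\e=D+c\lambda\delta+2cD\le\rho/4.$$

Let $G_{k+1}=\bar G$ and $X_{k+1}=\bar X$. (If $\Y_k$ is empty, these are $G_k$ and $\lambda X_k$.) The map to $V$ descends to $G_{k+1}$ since $3$ divides $n$. All apex stabilizers in $G_{k+1}$ are cyclic of order $n$, and (I) holds by Proposition \ref{step}.

To prove (II), let $\bar g\in G_{k+1}$ be visible of infinite order, and suppose that $\|\bar g\|<\e$. Then $\bar g$ fixes no apex. By Proposition \ref{step} it has a preimage $g$ whose translation length in $X_k$ is at most $C\e/\lambda=\delta$. As $g$ is visible and has infinite order, it is loxodromic by (II). Thus $Y_g\in\Y_k$ and $\bar g^n=1$, a contradiction.

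\smallskip
{\bf Step 3. The limit.} Let $G_\infty$ be the direct limit of the groups $G_k$. By Theorem \ref{SC}, the image of $\Gamma$ in $G_1$ is $\Gamma/H$, and it fixes a point of $X_1$. A subgroup of $G_k$ fixing a point of $X_k$ embeds into $G_{k+1}$, because $\ker(G_k\to G_{k+1})$ acts freely on $X_k$. Its image again fixes a point. This proves the first assertion.

For $k\ge1$ the natural equivariant map $X_k\to X_{k+1}$ is $\lambda$-Lipschitz. By (II), every visible element of $G_1$ therefore has finite order in $G_k$ for large $k$.

Let $a,b\in G_\infty$ be as in the second assertion. Then $a,b,ab$ are visible. So for some $k$ there are preimages $a_k,b_k\in G_k$ such that $a_k,b_k,a_kb_k$ have finite order. If $k\ge1$, none of these three elements fixes an apex of $X_k$. For $k\ge2$ this is because their $n$th powers are non-trivial, and for $k=1$ because they are visible. By Proposition \ref{step}, there are preimages $a_{k-1},b_{k-1}\in G_{k-1}$ such that $a_{k-1}$, $b_{k-1}$ and their product have zero translation length. These elements have finite order by (II), or by Lemma \ref{base} if $k=1$.

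Continuing in this way, we obtain preimages $a_0,b_0\in G_0$ such that $a_0,b_0,a_0b_0$ have finite order. By Serre's lemma \cite{Ser}, $\langle a_0,b_0\rangle$ fixes a vertex of $T$. It is not conjugate into $A$, since $a_0^n\ne1$. Hence it is conjugate into $\Delta$, and Lemma \ref{rigid} gives $g\in G_0$ and $\sigma\in\Delta^*$ such that the homomorphism $h\mapsto g\sigma h\sigma^{-1}g^{-1}$ from $\Delta$ to $G_0$ sends $x,y$ to $a_0,b_0$. It maps $H$ onto $H_{g\sigma Y_0}$, whose image in $G_1$ is trivial.
\end{proof}

\section{Proofs of the main results}

Recall that a subgroup $S$ of a group $G$ has the {\it congruence extension property} (CEP) if every normal subgroup of $S$ is the intersection of $S$ with its normal closure in $G$. This property is transitive and holds for free factors. The embedding theorem of \cite{HNN} uses a sequence of words $w_1,w_2,\dots$ in two letters that does not depend on the embedded group. In other words, the $w_i$ freely generate a subgroup with CEP in the free group of rank $2$; see also \cite{Ols}.

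\begin{proof}[Proof of Theorem \ref{char}]
Take $n,\Gamma,\Gamma_1$ from Proposition \ref{main}, and take $w_1,w_2,\ldots\in\Gamma$ as above. Passing to a subsequence, we may assume that all $w_i$ lie in one coset of $\Gamma_1$. The elements $w_iw_1^{-1}$, $i\ge2$, freely generate a free factor $S$ of $\langle w_1,w_2,\dots\rangle$. Thus $S\le\Gamma_1$ and $S$ has CEP in $\Gamma$.

Let $x,y$ also denote a basis of $F_2$. Let $W_x,W_y,W_{xy}$ be the normal closures of $x^n,y^n,(xy)^n$ in $F_2$, and put
$$W=[[W_x,W_y],W_{xy}]\le W_x\cap W_y\cap W_{xy}.$$
Since $n\equiv3\pmod9$, the natural map $F_2\to\Delta$ sends $W$ onto $M$. Lifting a basis of $S$ to $W$, we obtain a subgroup $P\le W$ that maps isomorphically onto $S$.

Now let $U=F_2\ast B$ and $P_0\lhd P$. Let $H$ be the normal closure in $\Gamma$ of the image of $P_0$. Then $H\le\Gamma_1$, and $H\cap S$ is the image of $P_0$. Apply Proposition \ref{main} to $H$ and $A=H_1(B;\FF)$. Let $\theta$ be the composition $U\to\Delta\ast A\to G_\infty$, and set
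$$N=\bigcap_{\alpha\in\Aut(U)}\ker(\theta\circ\alpha).$$
This subgroup is characteristic in $U$. By the first assertion of the proposition, $N\cap P\le\ker(\theta)\cap P=P_0$.

Conversely, let $\alpha\in\Aut(U)$, $a=\theta\alpha(x)$ and $b=\theta\alpha(y)$. Note that $V=H_1(U;\FF)$, so $\alpha$ induces an automorphism of $V$. Hence $a,b$ have linearly independent images in $V$. If one of $a^n,b^n,(ab)^n$ is trivial, then $\theta\alpha$ kills $W$, which contains $P_0$. Otherwise, by the second assertion of the proposition, the restriction of $\theta\alpha$ to $F_2$ factors through a homomorphism of $\Delta$ that kills $H$. In both cases $\theta\alpha(P_0)=\{1\}$. Therefore $P_0\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SQ} and Corollary \ref{free}]
Write $R\cong P/P_0$ and let $N\le U$ be given by Theorem \ref{char}. Being characteristic in $U$, the subgroup $N$ is normal in $G$, and $R$ embeds into $U/N\le G/N$. The corollary is the case of a free group $B$.
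\end{proof}

\begin{proof}[Proof of Corollary \ref{tree}]
The kernel acts freely on the tree, so it is a free group. If it were infinite cyclic, its axis would be $G$-invariant. So Corollary \ref{free} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prod}]
The direct product of the two given quotients satisfies a non-trivial law $w$. The verbal subgroup $U=w(A\ast B)$ is normal in $G$, and the images $\bar A,\bar B$ of $A,B$ in $(A\ast B)/U$ have at least $3$ and $2$ elements respectively.

The group $U$ acts on the Bass--Serre tree of $A\ast B$ with trivial edge stabilizers, so the fundamental group of the quotient graph is a free factor of $U$. This graph is the coset graph of $\bar A$ and $\bar B$ in $(A\ast B)/U$, and its fundamental group is the kernel of $\bar A\ast\bar B\to(A\ast B)/U$. As $\bar A\ast\bar B$ contains a copy of $F_2$, the kernel contains the non-abelian group $w(F_2)$. Hence $F_2$ is a free factor of $U$, and Theorem \ref{SQ} applies.
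\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $F$ be free with basis $x,y,z_1,z_2,\dots$. Given $P_0\lhd P$, take a characteristic subgroup $N\le F$ with $N\cap P=P_0$. For $p\in P$, let $\tau_p$ send $z_1$ to $z_1p$ and fix the other basis elements. Then $p\mapsto\tau_p$ is a homomorphism, and $\tau_p$ acts trivially on $F/N$ exactly when $p\in P_0$. So $P/P_0$ embeds into the image of $\bigcup_k\Aut(F_k)$ in $\Aut(F/N)$.
\end{proof}

For Theorem \ref{example} we need one more lemma. Its presentation is a variation on the locally free acyclic groups of Berrick and Casacuberta \cite{BC}. Below, $u$ and $w$ denote finite words in $\{0,1\}$. Given endomorphisms $\iota_0,\iota_1$ of a group, we write $\iota_w$ for the corresponding composition, so that $\iota_{uw}=\iota_u\iota_w$.

\begin{lem}\label{selfsim}
There is a non-trivial countable locally free group $J$ with injective endomorphisms $\iota_0,\iota_1$ such that $J=\iota_0(J)\ast\iota_1(J)$ and, for every $g\ne1$, the elements $\iota_w(g)$ normally generate $J$.
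\end{lem}

\begin{proof}
We define groups $J_j$, $j\ge1$, inductively. The generators of $J_j$ are $t_{w,i}$, for all words $w$ and $1\le i\le j$. The relations are
\begin{equation}\label{rel}
t_{w,i}=[\iota_{w0}(g_i),\,t_{w1,i+1}]\qquad\mbox{for all $w$ and } 1\le i<j.
\end{equation}
Here $\iota_u$ is the substitution $t_{w,i}\mapsto t_{uw,i}$, and $g_i$ is a word representing a non-trivial element of $J_i$. For $i<j$, the generator $t_{\emptyset,i}$ occurs only on the left side of one relation. Eliminating these generators, we see that $\iota_0,\iota_1$ are injective endomorphisms of $J_j$ and
$$J_j=\iota_0(J_j)\ast\iota_1(J_j)\ast\langle t_{\emptyset,j}\rangle.$$

The group $J_1$ is free. Suppose that $J_j$ is torsion-free. The new relations of $J_{j+1}$ say that $t_{w1,j+1}$ conjugates $\iota_w(\iota_0(g_j))$ to $\iota_w(\iota_0(g_j)t_{\emptyset,j})$. Both elements are non-trivial by the above decomposition. So $J_{j+1}$ is the free product of a free group and a multiple HNN-extension of $J_j$. In particular, it is torsion-free and contains $J_j$.

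Let $J=\bigcup_jJ_j$. By a diagonal enumeration we can choose the $g_j$ so that each non-trivial element of $J$ equals $g_j$ for infinitely many $j$. Eliminating all the generators $t_{\emptyset,i}$ gives $J=\iota_0(J)\ast\iota_1(J)$.

Let $g\ne1$, and let $N$ be the normal closure of all $\iota_w(g)$. If $g=g_j$, then \eqref{rel} shows that $N$ contains all $t_{w,j}$, and then, by descending induction, all $t_{w,i}$ with $i\le j$. Since $j$ can be arbitrarily large, $N=J$.

Finally, keep all the generators of $J$ but only the relations \eqref{rel} in which $w$ has length less than $k$. The resulting group is free, since the left sides of these relations can be eliminated. So a finitely generated subgroup of $J$ is a direct limit of finitely generated free groups under epimorphisms. Their ranks stabilize, and by the Hopf property the epimorphisms are eventually isomorphisms. Hence $J$ is locally free.
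\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $[w]$ be the set of infinite binary sequences starting with $w$. If $[w_1],\dots,[w_k]$ partition the Cantor set, then $J=\iota_{w_1}(J)\ast\dots\ast\iota_{w_k}(J)$. Hence Thompson's group $\mathcal V$ acts on $J$: the homeomorphism $w_i\xi\mapsto w_i'\xi$ given by two such partitions acts by $\iota_{w_i}(h)\mapsto\iota_{w_i'}(h)$. This rule is unchanged by refining the partitions.

For $m\ge1$, the elements of $\mathcal V$ fixing $[1^m]$ pointwise form a copy of the simple group $\mathcal V$ \cite{CFP}. Their increasing union $\Sigma$ is therefore simple. It preserves the subgroup
$$K=\langle\iota_u(J): u\mbox{ contains the letter }0\rangle=\mathop{\ast}_{m\ge0}\iota_{1^m0}(J),$$
which is locally free and is a free product of two infinite groups. Put $G=K\rtimes\Sigma$. It suffices to show that any non-trivial $N\lhd G$ contains $K$.

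First, $K$ has trivial centralizer in $G$. Indeed, let $kv$ centralize $K$, where $k\in K$ and $v\in\Sigma$. For all large $m$ the element $v$ centralizes the free factor $\iota_{1^m0}(J)$. Then so does $k$, and hence $k=1$. If $v\ne1$, then $v$ maps some $[u]$, with $u$ containing $0$, off itself, and so it acts non-trivially on $K$. Thus $v=1$.

It follows that $N\cap K$ contains some $g\ne1$. Say $g\in\ast_{i<m}\,\iota_{1^i0}(J)$. If $u$ contains $0$, the map $\xi\mapsto u\xi$ on the complement of $[1^m]$ extends to an element of $\Sigma$, because its domain and range both miss a neighborhood of $11\dots$. This element sends $g$ to $\iota_u(g)$. Replacing $u$ by $uw$, we see that $N$ contains $\iota_u(\iota_w(g))$ for all $w$. By Lemma \ref{selfsim}, $N$ contains $\iota_u(J)$. Therefore $K\le N$.
\end{proof}

\end{document}
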